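\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-sided constraints on quintessential inflation with a generalized exponential potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quintessential inflation with $V\propto\exp(-\lambda\phi^n/M_{\rm Pl}^n)$, where the inflaton is later halted by massive neutrinos and becomes dark energy. Existing fits bound $\lambda$ only from below and the tensor-to-scalar ratio $r$ only from above. We derive exact inequalities for the post-inflationary motion that supply the opposite limits whenever the field still dominates at the end of particle production. For instant preheating with prompt decay and coupling $g\le1$, and for $n=6~(8)$, we find $\log\lambda<-4.9~(-8.15)$ and $r>9\times10^{-4}~(2\times10^{-3})$. For $n\to\infty$ we find $r>10^{-2}$. The reheating efficiency must exceed $6\times10^{-7}~(2\times10^{-7})$, more than three orders of magnitude above the limit from relic gravitational waves. For every $n\ge6$ and any reheating rate, the spectral index obeys $n_s<0.967$. We also prove that the approximately scaling solution attracts all forward-rolling solutions, for any potential with diverging slope and $VV_{\phi\phi}/V_\phi^2\to1$.
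\end{abstract}

\maketitle

\section{Introduction}

The history of the Universe appears to contain two periods of accelerated expansion. Inflation \cite{inflation} precedes the hot Big Bang, and dark energy takes over after the radiation and matter dominated stages. In quintessential inflation one scalar field is responsible for both \cite{QI}. Its potential must be flat at first and then steep enough to leave the thermal history undisturbed.

An economical choice is $V=V_0\exp(-\lambda\phi^n/M_{\rm Pl}^n)$ \cite{Geng15}. Geng, Lee, Sami, Saridakis and Starobinsky \cite{Geng17} studied it together with a coupling to massive neutrinos, which stops the field at late times. Their fit gave $\log\lambda>-7.29~(-11.7)$ and $r<0.0172~(0.0232)$ for $n=6~(8)$, with a preference for large $\lambda$ and $r\to0$. They also constructed an approximately scaling solution as an asymptotic series. A fixed-point analysis later showed that this solution is an attractor \cite{Skugoreva}.

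Further constraints have appeared since. Relic gravitational waves limit how inefficient reheating can be \cite{Ahmad}. For 60 e-folds the model gives $n_s\lesssim0.965$ \cite{Yogesh}, below the values preferred when recent CMB and DESI data are combined \cite{ACT,Balkenhol,Hossain}. This comparison leaves open whether a long kinetic stage, which adds e-folds, could close the gap.

The kinetic stage also carries the field far down its potential. This overshoot is a familiar effect \cite{overshoot}. Closest to the present work, Refs.~\cite{HAP,ASH} found, for particular exponential-type potentials and reheating temperatures, that the field fails to join the scaling solution in time. Reference~\cite{Park} used the free-field excursion in the opposite direction, to limit the distance available in a non-minimally coupled model.

In this paper we turn the overshoot into inequalities that hold with the potential and the back-reaction included. They close the allowed interval of $\lambda$, bound $r$ from below, and bound $n_s$ from above without assuming a number of e-folds. Section~\ref{sec:model} states the model and the assumptions, and Section~\ref{sec:inf} treats inflation and its end. Section~\ref{sec:post} contains the main results: the inequalities, the proof of global attraction, and the observational constraints. We conclude in Section~\ref{sec:concl}.

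\section{Scalar field with a steepening potential}
\label{sec:model}

We set $M_{\rm Pl}=1$. In the model of Ref.~\cite{Geng17} the neutrino masses scale as $e^{\beta\phi}$, and they are negligible until the field approaches its present value $\phi_0$. Before that time the flat background obeys
\begin{equation}
3H^2=\rho=\rho_\phi+\rho_b,\qquad
\ddot\phi+(3H+\Upsilon)\dot\phi+V_\phi=0,\qquad
\dot\rho_b+3H\gamma\rho_b=\Upsilon\dot\phi^2 .
\label{eom}
\end{equation}
Here $\gamma=1+w_b$ describes all other matter. The function $\Upsilon(t)\ge0$ is an arbitrary reheating rate, and sudden particle production is included as a limit. We make three assumptions.

\begin{enumerate}
\item[(i)] Inflation is driven by $\phi$ alone, which is on its slow-roll attractor when the pivot scale exits the horizon at $\phi=\phi_*$.
\item[(ii)] After inflation, $0\le w_b\le1/3$.
\item[(iii)] Equations (\ref{eom}) hold up to the end of nucleosynthesis, $t=t_1$. At that time $\Omega_\phi\le0.045$ \cite{Bean} and $\phi_1\le\phi_0$, where $V(\phi_0)$ is at least half of the present dark energy density.
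\end{enumerate}

All three belong to the scenario of Ref.~\cite{Geng17}. For the value $\beta\simeq1800$ quoted there, passing $\phi_0$ by only $0.01$ would multiply the neutrino masses by $e^{18}$.

We use $A_s=2.1\times10^{-9}$, $\rho_{\rm DE}=7.3\times10^{-121}$ \cite{Planck} and $r\le0.036$ \cite{BK}. Since $V_*=\frac32\pi^2A_sr$, the total drop of the potential satisfies
\begin{equation}
\ln\frac{V_*}{V(\phi_0)}\le 260.1+\ln r\le U\equiv257 .
\label{U}
\end{equation}

Let $s=-V_\phi/V$, so that $\Gamma\equiv VV_{\phi\phi}/V_\phi^2=1-s_\phi/s^2$. The potential of main interest is
\begin{equation}
V=V_0e^{-\lambda\phi^n},\qquad s=n\lambda\phi^{m},\qquad m\equiv n-1 .
\label{pot}
\end{equation}
After a shift of the field, its limit $n\to\infty$ is the double exponential $V_0\exp(-e^{\phi/\mu})$.

The overshoot bound will need only that $s$ and $s_\phi$ are positive at $\phi_*$ and that $s^{1/m}$ is convex ($\ln s$ for $m=\infty$). We call such potentials \emph{steepening}. For them $s_\phi s^{1/m-1}$ is non-decreasing. With $\sigma\equiv s(\phi_*)$, this gives
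\begin{equation}
\frac{s}{s_\phi}\le\ell(s)\equiv\frac{\sigma}{s_{\phi*}}\left(\frac s\sigma\right)^{1/m}.
\label{ell}
\end{equation}
For the potential (\ref{pot}) equality holds, and $\ell=\phi/m$.

Take any point $\phi_k\ge\phi_*$, with slope $s_k$ and $\ell_k=\ell(s_k)$. Integrating (\ref{ell}) gives $s\ge s_k[1+(\phi-\phi_k)/m\ell_k]^m$ for $\phi\ge\phi_k$. Equation (\ref{U}) requires $\int_{\phi_k}^{\phi_0}s\,d\phi\le U$. The distance left to the field is therefore bounded by
\begin{equation}
\phi_0-\phi_k\le D(\ell_k,s_k)\equiv m\ell_k\left[\left(1+\frac{nU}{m\ell_ks_k}\right)^{1/n}-1\right].
\label{D}
\end{equation}
The function $D$ increases with $\ell_k$, and tends to $\ell_k\ln(1+U/\ell_ks_k)$ as $n\to\infty$.

Finally, we use variables of the type employed in Ref.~\cite{AUW}, namely $y=\sqrt{\Omega_\phi}\le1$ and $v=\sqrt{1+w_\phi}<\sqrt2$. Because $V_\phi<0$, the field never turns back. With a prime for $d/dN$, where $N=\ln a$, Eqs.~(\ref{eom}) become
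\begin{align}
\phi'&=\sqrt3\,vy,\label{phip}\\
v'&=\left(1-\tfrac12v^2\right)\left(\sqrt3\,sy-3v-\Upsilon v/H\right),\label{vp}\\
y'&=\tfrac32\,y(1-y^2)(\gamma-v^2)-\Upsilon yv^2/2H .\label{yp}
\end{align}

\section{Inflation}
\label{sec:inf}

To first order in slow roll,
\begin{equation}
r=8\sigma^2,\qquad 1-n_s=\Delta\equiv\sigma^2+2s_{\phi*}.
\label{sr}
\end{equation}
For the potential (\ref{pot}) it is convenient to define
\begin{equation}
\mathcal N\equiv\int_{\phi_*}^\infty\frac{d\phi}{s}=\frac{\phi_*}{(n-2)\sigma},
\end{equation}
which exceeds the slow-roll number of e-folds by a few. With $\tau\equiv1/m$ and $\phi_*=m\ell_k(\sigma/s_k)^{\tau}$, we have
\begin{equation}
\Delta=\sigma^2+\frac{2}{(1-\tau)\mathcal N},\qquad
r=8s_k^2\left[\frac{\ell_k}{(1-\tau)s_k\mathcal N}\right]^{2/(1-\tau)} .
\label{obs}
\end{equation}

We also need the second-order spectral index \cite{SL}. In terms of the slope at $\phi_*$, and with $C=-0.7296$, it reads
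\begin{equation}
1-n_s=\Delta+\tfrac12s^4+\left(\tfrac73+2C\right)s^2s_\phi-\tfrac23s_\phi^2-\left(\tfrac23-2C\right)ss_{\phi\phi}.
\end{equation}
The potential (\ref{pot}) has $ss_{\phi\phi}\le s_\phi^2$ and $0<s_{\phi*}\le\Delta/2$, so that
\begin{equation}
1-n_s\ge\Delta-0.7\Delta^2 .
\label{nlo}
\end{equation}

Slow roll fails near the end of inflation, so there we use exact comparison arguments. Dividing (\ref{vp}) by (\ref{phip}), and using $y\le1$ and $\Upsilon\ge0$, we get
\begin{equation}
\frac{dv}{d\phi}\le\left(1-\tfrac12v^2\right)\left(\frac sv-\sqrt3\right).
\label{dv}
\end{equation}
The right-hand side vanishes on the rising curve $v=s/\sqrt3$. The slow-roll attractor, $\sqrt3v=s(1-s_\phi/3+\dots)$, starts below this curve. Hence
\begin{equation}
\phi'\le\sqrt3\,v\le s
\label{bar1}
\end{equation}
at all later times. In particular, inflation lasts at least until the point $\phi_e$ where $s=\sqrt2$.

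If the potential steepens quickly, the velocity lags further behind. Consider the curve $\bar v=\sqrt2\tanh\theta$, with $\theta=s/\sqrt6$. On it the right-hand side of (\ref{dv}) equals $\sqrt3\,(\theta\coth\theta-1)/\cosh^2\theta$, while $d\bar v/d\phi=s_\phi/(\sqrt3\cosh^2\theta)$. The curve therefore cannot be crossed from below as long as
\begin{equation}
\sqrt{\tfrac32}\left(\coth\theta-\frac1\theta\right)<\frac{s_\phi}{s}.
\label{barcond}
\end{equation}
The left-hand side increases with $s$ and equals $0.4305$ at $s=2.8$. If $\ell(2.8)\le2.3$, the right-hand side exceeds $0.434$ for all $s\le2.8$, by (\ref{ell}). The attractor then starts below the curve $\sqrt3\bar v=s(1-s^2/18+\dots)$, because $s_{\phi*}\ge\sigma/2.3\gg\sigma^2/6$. At $s=2.8$ we have $\bar v^2=1.330<4/3$.

Combining this with (\ref{bar1}), we conclude that for any reheating rate
\begin{equation}
v^2\le\frac43\quad\text{while } s\le s_k,\qquad
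s_k=\begin{cases}2&\text{for every steepening potential},\\ 2.8&\text{if }\ell(2.8)\le2.3 .\end{cases}
\label{sk}
\end{equation}

\section{Post-inflationary evolution}
\label{sec:post}

The kinetic stage is usually treated by dropping the potential and matching idealized epochs. We replace this treatment with two inequalities.

The first bounds the distance that the field must travel. Suppose that energy transfer ends at a time $t_{\rm rh}<t_1$, and define the efficiency $\Theta=\rho_b/\rho_\phi$ at that time. Afterwards we treat the background as radiation, $\gamma=4/3$, neglecting mass thresholds as usual. For $F=\sqrt6\,{\rm artanh}\,y$, Eqs.~(\ref{phip}) and (\ref{yp}) give
\begin{equation}
\frac{dF}{d\phi}=\frac{4-3v^2}{\sqrt2\,v}.
\label{dF}
\end{equation}
The right-hand side decreases with $v$. It is non-negative for $v^2\le4/3$, and it is never below $-1$, whatever the potential.

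By (\ref{sk}), $F$ cannot decrease after $t_{\rm rh}$ until the field has passed the point $\phi_k$ where $s=s_k$. Beyond that point it falls by at most one unit per unit of $\phi$. Now $F(t_{\rm rh})=\sqrt6\,{\rm arsinh}\,\Theta^{-1/2}$, and assumption (iii) gives $F(t_1)\le0.528$. Using (\ref{D}), we obtain
\begin{equation}
\boxed{\;D(\ell_k,s_k)\ \ge\ d(\Theta)\equiv\sqrt6\,{\rm arsinh}\frac1{\sqrt\Theta}-0.528\;}
\label{main1}
\end{equation}
For a free field $dF/d\phi=-1$, which reproduces the known excursion $\sqrt6\,{\rm arsinh}\,\Theta^{-1/2}$ (see, e.g., Ref.~\cite{Park}). Equation (\ref{dF}) shows that no positive, decreasing potential can shorten it.

The second inequality bounds the number of e-folds that reheating can add. Let $Q=\ln a+\frac14\ln\rho$. Its change after inflation is, up to sign, the logarithm of the reheating parameter of Ref.~\cite{MR}. Conservation of the total energy gives, for any $\Upsilon$,
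\begin{equation}
4Q'=y^2(4-3v^2)+(1-y^2)(1-3w_b)\ \ge\ -y^2v^2=-\tfrac13\phi'^2 .
\end{equation}
Since $\phi'\le\sqrt6$, it follows that $dQ/d\phi\ge-1/(2\sqrt6)$, with equality in pure kination. Each additional e-fold thus costs at least $2\sqrt6\,M_{\rm Pl}$ of field range.

Before $\phi_e$ we have $y=1$, so $dQ/d\phi=1/\phi'-\phi'/4\ge1/s-s/4$ by (\ref{bar1}). Therefore
\begin{equation}
\boxed{\;\int_{\phi_*}^{\phi_e}\left(\frac1s-\frac s4\right)d\phi-\frac{\phi_0-\phi_e}{2\sqrt6}\ \le\ Q_1-Q_*\;}
\label{main2}
\end{equation}
The right-hand side is fixed by observation. With $k_*=a_*H_*=0.05~{\rm Mpc}^{-1}$, $H_*^2=\pi^2A_sr/2$ and $\Omega_{\rm rad,0}h^2=4.18\times10^{-5}$, we find
\begin{equation}
Q_1-Q_*=\frac12\ln\frac{H_*H_0\sqrt{\Omega_{\rm rad,0}}}{k_*^2}-\frac14\ln(1-y_1^2)\le57.03+\frac14\ln r<56.3 .
\label{Q}
\end{equation}
The last step leaves room for a $20\%$ error in the argument of the first logarithm.

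\subsection{Global attraction to the approximately scaling solution}
\label{sec:scaling}

The failure to reach scaling found in Refs.~\cite{HAP,ASH} might suggest that the attractor has a limited basin. We now show that it does not, so that the obstruction is one of timing.

Let $V>0$ be any $C^2$ potential with $s>0$, such that $s\to\infty$ and $\delta\equiv1-\Gamma\to0$ as $\phi\to\infty$. Let $\Upsilon=0$, and let $\gamma\in(0,2)$ be constant. We claim that \emph{every solution of (\ref{eom}) with $\rho_b>0$ and initially $\dot\phi\ge0$ satisfies}
\begin{equation}
w_\phi\to w_b,\qquad s^2\Omega_\phi\to3\gamma\qquad(t\to\infty).
\label{attr}
\end{equation}
The corresponding statement for a finite limiting slope is well known \cite{CLW}.

First, $\phi\to\infty$. Otherwise $-V_\phi$ would stay above a positive constant, and so eventually would $\dot\phi$, since $H$ is bounded. Also $N\to\infty$, because a bounded $a$ would keep $H\ge\sqrt{\rho_b/3}$ away from zero. In terms of $R=\sqrt3\,sy$, the equations are
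\begin{equation}
v'=\left(1-\tfrac12v^2\right)(R-3v),\qquad
\frac{R'}R=\tfrac32(\gamma-v^2)+E,\qquad
E\equiv\delta Rv-\tfrac32y^2(\gamma-v^2).
\label{vR}
\end{equation}

Next we show that $R$ is bounded. Put $G=\rho_\phi/\rho_b$ and $b=\frac32(2-\gamma)>0$. Since $3+3v<8$,
\begin{equation}
\left(\tfrac12\ln G-v\right)'=-b+\left(1-\tfrac12v^2\right)(3+3v-R)\le-b\qquad\text{for }R\ge8 .
\label{G}
\end{equation}
If $R\ge8$ held at all late times, $\phi'\le\sqrt{6G}$ would decay exponentially, contradicting $\phi\to\infty$.

Consider then an interval with $R\ge8$ that begins at a late time $N_i$, where $R=8$. There $y_i=8/(\sqrt3s_i)$ is small, so $G_i\le2y_i^2$. Throughout the interval, (\ref{G}) gives
\begin{equation}
y\le\sqrt G\le\sqrt2\,e^{\sqrt2}\,y_i\,e^{-b(N-N_i)}\le6y_i\,e^{-b(N-N_i)},\qquad
\phi-\phi_i\le\frac{68}{b\,s_i}.
\end{equation}
Because $d(1/s)/d\phi=-\delta$, we have $s\le2s_i$ once $|\delta|\le b/136$. Thus $R\le96$ at all late times. It follows that $y=O(1/s)$ and $E=O(|\delta|+s^{-2})\to0$.

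To prove convergence, set $v_c=\sqrt\gamma$, $R_c=3v_c$, $X=v-v_c$ and $Y=R-R_c$. Define
\begin{equation}
W_0=\int_{v_c}^v\frac{3(x^2-\gamma)}{2-x^2}\,dx+Y-R_c\ln\frac R{R_c}.
\end{equation}
Below, $c$ and $K$ stand for positive constants that depend only on $\gamma$. For $R\le96$ we have $W_0\ge c(X^2+Y^2)$. Equations (\ref{vR}) give
\begin{align}
W_0'&=-\tfrac92(v+v_c)X^2+YE,\\
(XY)'&=\left(1-\tfrac12v^2\right)Y(Y-3X)-\tfrac32R(v+v_c)X^2+RXE\nonumber\\
&\ge cY^2-KX^2-K|XE| .
\end{align}
The last line uses $1-v^2/2=b/3-(v+v_c)X/2$, the boundedness of $Y$, and Young's inequality.

For a small fixed $\varepsilon>0$, the function $W=W_0-\varepsilon XY$ therefore satisfies
\begin{equation}
W\ge c(X^2+Y^2),\qquad W'\le-c(X^2+Y^2)+KE^2 .
\label{W}
\end{equation}
Fix $\eta>0$. Since $W$ is continuous and vanishes at $X=Y=0$, the sum $X^2+Y^2$ has a positive lower bound wherever $W\ge\eta$. At late times $W'$ is then below a negative constant in that region. So $W$ falls below $\eta$ and stays there. Hence $W\to0$, which proves (\ref{attr}).

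The argument also gives a rate. For the potential (\ref{pot}) with $n\ge2$, we have $(\lambda\phi^n)'=Rv\to3\gamma$, so $E=O(1/N)$. Near the fixed point $W$ is comparable to $X^2+Y^2$, and (\ref{W}) gives $W=O(1/N^2)$. Both limits in (\ref{attr}) are thus approached as $O(1/\ln t)$. This removes the factor $\ln\ln t$ from the error estimate of Ref.~\cite{Geng17}.

\subsection{Observational constraints}
\label{sec:obs}

All new numbers below are direct evaluations of the displayed formulas. No new likelihood analysis is involved.

\emph{Spectral index.} We apply (\ref{main2}) to the potential (\ref{pot}) with $n\ge6$, that is $0\le\tau\le1/5$. The limit on $r$ gives $\sigma\le0.07$. Let $\kappa=\phi_e/\phi_*=(\sqrt2/\sigma)^\tau$ and $u_e=\lambda\phi_e^n=\sqrt2\,\mathcal N\sigma\kappa\,(n-2)/n$. Then
\begin{equation}
\int_{\phi_*}^{\phi_e}\frac{d\phi}s=\mathcal N\left(1-\frac{\sigma\kappa}{\sqrt2}\right),\qquad
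\int_{\phi_*}^{\phi_e}s\,d\phi\le u_e,\qquad
\phi_0-\phi_e\le\frac{u_e}{\sqrt2}\int_0^{\ln(1+U/u_e)}e^{x/n}dx ,
\end{equation}
where the last relation is (\ref{D}).

Since $\kappa\ge1+3\tau\ge n/(n-2)$, we have $\sqrt2\mathcal N\sigma\le u_e\le\sqrt2\mathcal N\sigma\kappa$. For $\mathcal N\ge55$ this implies $1+U/u_e\le3.4/\sigma$. Equations (\ref{main2}) and (\ref{Q}) then yield
\begin{equation}
\mathcal N(1-B)\le56.3,\qquad
B(\sigma,\tau)=\sigma\left(\frac{\sqrt2}\sigma\right)^{\tau}\left[\frac3{2\sqrt2}+\frac1{2\sqrt6}\int_0^{\ln(3.4/\sigma)}e^{\tau x}dx\right].
\label{B}
\end{equation}
For $\mathcal N<55$ this inequality holds trivially.

By (\ref{obs}) and (\ref{B}), the bound $\Delta\ge0.0342$ follows if
\begin{equation}
\frac{2(1-B)}{56.3}-(1-\tau)(0.0342-\sigma^2)\ge0 .
\label{conc}
\end{equation}
The function $B$ is a positive superposition of exponentials in $\tau$. The left-hand side of (\ref{conc}) is therefore concave in $\tau$, and it suffices to check $\tau=0$ and $\tau=1/5$. In both cases $B$ is concave in $\sigma$, and we bound it by its tangent, at $\sigma=0.032$ and $\sigma=0.06$ respectively:
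\begin{align}
B(\sigma,0)&=\sigma\left[1.0607+0.2041\ln(3.4/\sigma)\right]\le0.0066+1.81\sigma,\\
B(\sigma,\tfrac15)&=0.043\,\sigma^{4/5}+1.397\,\sigma^{3/5}\le0.105+2.65\sigma .
\end{align}
Minimizing the resulting quadratics in $\sigma$, we find that $\sigma^2+2(1-B)/[56.3(1-\tau)]$ is at least $0.03425$ in the first case and $0.0362$ in the second. This proves (\ref{conc}). Including the second-order terms through (\ref{nlo}), we obtain
\begin{equation}
n_s<0.967\qquad\text{for all $n\ge6$, all allowed $\lambda$, and any reheating rate.}
\label{ceiling}
\end{equation}

The CMB alone gives $n_s=0.9682\pm0.0032$, which is compatible with (\ref{ceiling}). Adding DESI gives $0.9728\pm0.0029$ \cite{Balkenhol}, two standard deviations above it. Both values assume $\Lambda$CDM at late times. If the higher one is confirmed, a long kinetic stage cannot rescue the model.

\emph{Upper limit on $\lambda$ and lower limit on $r$.} We consider two cases.
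\begin{enumerate}
\item[(a)] The field still dominates when energy transfer ends. Then $\Theta\le1$ and $d>1.63$.
\item[(b)] Reheating proceeds by instant preheating \cite{FKL} with prompt decay. Then $\Theta=g^2/12\pi^3$ \cite{Ahmad}, and $g\le1$ gives $d>8.42$.
\end{enumerate}
Other mechanisms, including delayed decay, are covered by inserting their efficiency in (\ref{main1}).

Table~\ref{tab} lists values $\ell_{\min}<2.3$ for which $D(\ell_{\min},2.8)<d$. Either $\ell(2.8)>2.3$, or (\ref{main1}) holds with $s_k=2.8$. In both cases
\begin{equation}
\ell(2.8)>\ell_{\min},\qquad\text{and hence}\qquad \lambda<\frac{2.8}{n\,(m\ell_{\min})^{m}} .
\label{lam}
\end{equation}

To bound $r$, note that $B$ increases with $\sigma$: its prefactor grows as $\sigma^{1-\tau}$, while its bracket falls no faster than $\sigma^{-1/5}$. At the three values of $r$ listed for case (b), $B$ is below $0.093$, $0.082$ and $0.071$. If $r$ did not exceed the tabulated value, in either case, (\ref{B}) would thus give $\mathcal N<63$. Inserting $\mathcal N<63$ and (\ref{lam}) in (\ref{obs}) gives a larger $r$ than the tabulated one, which is a contradiction.

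\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l||c|c|c|}\hline
Case & Quantity & $n=6$ & $n=8$ & $n\to\infty$\\ \hline\hline
Earlier limits \cite{Geng17,BK} & $\log\lambda>$ & $-7.29$ & $-11.7$ & --\\
 & $r<$ & $0.0172$ & $0.0232$ & $0.036$\\ \hline\hline
(a) $\Theta\le1$ & $\ell_{\min}$ & $0.166$ & $0.194$ & $0.28$\\
 & $D(\ell_{\min},2.8)$ & $1.622$ & $1.625$ & $1.623$\\
 & $\log\lambda<$ & $0.08$ & $-1.38$ & --\\
 & $r>$ & $2.9\times10^{-6}$ & $1.1\times10^{-5}$ & $1.5\times10^{-4}$\\ \hline
(b) $\Theta\le1/12\pi^3$ & $\ell_{\min}$ & $1.64$ & $1.80$ & $2.25$\\
 & $D(\ell_{\min},2.8)$ & $8.37$ & $8.39$ & $8.40$\\
 & $\log\lambda<$ & $-4.9$ & $-8.15$ & --\\
 & $r>$ & $9\times10^{-4}$ & $2\times10^{-3}$ & $1\times10^{-2}$\\ \hline
Any efficiency & $\ell(2)\le$ & $4.61$ & $5.50$ & $4.32$\\
 & $D(\ell(2),2)\le$ & $18.6$ & $19.9$ & $14.8$\\
 & $\Theta>$ & $6\times10^{-7}$ & $2\times10^{-7}$ & $1\times10^{-5}$\\ \hline
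\end{tabular}
\caption{Constraints on $V=V_0e^{-\lambda\phi^n}$, with $\log$ to base 10. The first block quotes published $95\%$ C.L. limits. The other blocks are derived in the text.}
\label{tab}
\end{center}
\end{table}

Together with the limits of Ref.~\cite{Geng17}, case (b) leaves the finite intervals
\begin{equation}
-7.29<\log\lambda<-4.9\quad(n=6),\qquad -11.7<\log\lambda<-8.15\quad(n=8).
\end{equation}
In that fit $\lambda$ was limited from above only by the priors $\log\lambda\le-5$ and $\log\lambda\le-7$. For $n=6$ our bound gives the prior a physical basis. For $n=8$ it removes the large-$\lambda$ end of the range, which the fit preferred.

\emph{Reheating efficiency.} Read in the other direction, with $s_k=2$, Eq.~(\ref{main1}) gives
\begin{equation}
\Theta\ge4\exp\left[-\sqrt{\tfrac23}\,\big(D(\ell(2),2)+0.528\big)\right].
\end{equation}
For $n=6$ and $8$, the lower limits on $\lambda$ bound $\ell(2)=(2/n\lambda)^{1/m}/m$ from above. For $n\to\infty$, $r\le0.036$ gives $B\le0.125$, and so $\ell=\mathcal N\sigma\le4.32$. The results form the last block of Table~\ref{tab}.

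For comparison, the gravitational-wave limit of Ref.~\cite{Ahmad} is $g\gtrsim10^{-3}\sqrt r$, or $\Theta\gtrsim10^{-10}$ at the largest allowed $r$. Our limits are stronger by three to five orders of magnitude. Gravitational particle production gives $\rho_b\lesssim H^4$ \cite{Ford}, so that $\Theta\lesssim H_*^2/3\simeq10^{-10}$. It is therefore excluded for every allowed $\lambda$ in the table, which settles a point left open in Ref.~\cite{Geng17}.

\emph{Other steepening potentials.} The bound $\ell(2.8)>\ell_{\min}$ used only (\ref{ell}). By (\ref{sr}), every steepening potential thus obeys a relation between observables,
\begin{equation}
\frac{2\sigma}{1-n_s-\sigma^2}\left(\frac{2.8}{\sigma}\right)^{1/m}>\ell_{\min},\qquad \sigma=\sqrt{r/8}.
\label{class}
\end{equation}
If $\ln s$ is convex, case (b) gives $r>10\,(1-n_s-r/8)^2$. This implies $r>4\times10^{-3}$ whenever $n_s\le0.979$.

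The ceiling (\ref{ceiling}), by contrast, can be lifted by a linear term, as in new inflation \cite{Takahashi}. For $V=V_0\exp(-\alpha\phi-e^{\phi/\mu})$ we have $s_\phi=(s-\alpha)/\mu$ and $\mathcal N=(\mu/\alpha)\ln[\sigma/(\sigma-\alpha)]$. With $z=\alpha\mathcal N/\mu$, Eq.~(\ref{sr}) becomes
\begin{equation}
n_s=1-\frac r8-\frac2{\mathcal N}\,\frac z{e^z-1},\qquad
r=\frac{8\mu^2}{\mathcal N^2}\left(\frac z{1-e^{-z}}\right)^2 .
\end{equation}
For example, $(\mathcal N,\mu,z)=(58,2,0.6)$ gives $n_s=0.973$ and $r=0.017$. This potential has a convex $\ln s$ and meets the hypotheses of Sec.~\ref{sec:scaling}. It keeps the scaling attractor and remains subject to (\ref{class}).

\section{Conclusions}
\label{sec:concl}

With a steepening potential, only a short field range separates the end of inflation from the dark energy scale, and the kinetic stage has to fit inside it. We have expressed this requirement through the inequalities (\ref{main1}) and (\ref{main2}), which do not neglect the potential after inflation. We have also shown that the approximately scaling solution attracts every forward-rolling solution, so the constraint concerns when it is reached.

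The previously one-sided limits on the generalized exponential potential become finite intervals. With prompt instant preheating and $g\le1$, the model requires $r>9\times10^{-4}$, $2\times10^{-3}$ and $10^{-2}$ for $n=6$, $8$ and $\infty$. These values are comparable to or above the LiteBIRD target uncertainty $\delta r\simeq10^{-3}$ \cite{LiteBIRD}. Gravitational reheating is excluded, and no reheating rate brings $n_s$ up to $0.967$.

Our bounds are necessary conditions, and we do not claim that every point inside the intervals is viable. The lower limit on $r$ weakens as reheating becomes more efficient, and it disappears if the field loses more than about $95\%$ of its energy. Histories in which the field is reflected by the neutrino coupling before nucleosynthesis lie outside assumption (iii). We have not revisited the neutrino mass limit of Ref.~\cite{Geng17}, which calls for a treatment of neutrino clustering.

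\begin{thebibliography}{99}
\bibitem{inflation} A.~A.~Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980); A.~H.~Guth, Phys. Rev. D {\bf 23}, 347 (1981).
\bibitem{QI} B.~Spokoiny, Phys. Lett. B {\bf 315}, 40 (1993); P.~J.~E.~Peebles and A.~Vilenkin, Phys. Rev. D {\bf 59}, 063505 (1999).
\bibitem{Geng15} C.-Q.~Geng, M.~W.~Hossain, R.~Myrzakulov, M.~Sami and E.~N.~Saridakis, Phys. Rev. D {\bf 92}, 023522 (2015).
\bibitem{Geng17} C.-Q.~Geng, C.-C.~Lee, M.~Sami, E.~N.~Saridakis and A.~A.~Starobinsky, JCAP {\bf 06}, 011 (2017), arXiv:1705.01329.
\bibitem{Skugoreva} M.~A.~Skugoreva, M.~Sami and N.~Jaman, arXiv:1901.06036.
\bibitem{Ahmad} S.~Ahmad, A.~De~Felice, N.~Jaman, S.~Kuroyanagi and M.~Sami, arXiv:1908.03742.
\bibitem{Yogesh} Yogesh, I.~A.~Bhat, M.~R.~Gangopadhyay and M.~Sami, arXiv:2604.14659.
\bibitem{ACT} T.~Louis {\it et al.} (ACT), arXiv:2503.14452.
\bibitem{Balkenhol} L.~Balkenhol {\it et al.}, ``Inflation at the end of 2025,'' arXiv:2512.10613.
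\bibitem{Hossain} M.~W.~Hossain, arXiv:2602.01327.
\bibitem{overshoot} R.~Brustein and P.~J.~Steinhardt, Phys. Lett. B {\bf 302}, 196 (1993); P.~J.~Steinhardt, L.~Wang and I.~Zlatev, Phys. Rev. D {\bf 59}, 123504 (1999).
\bibitem{HAP} J.~Haro, J.~Amor\'os and S.~Pan, arXiv:1908.01516.
\bibitem{ASH} L.~Arest\'e Sal\'o and J.~Haro, arXiv:2009.12912.
\bibitem{Park} M.~G.~Park, S.~C.~Park, T.~Takahashi and J.~J.~Terente D\'iaz, arXiv:2608.05079.
\bibitem{Bean} R.~Bean, S.~H.~Hansen and A.~Melchiorri, Phys. Rev. D {\bf 64}, 103508 (2001).
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), arXiv:1807.06209.
\bibitem{BK} P.~A.~R.~Ade {\it et al.} (BICEP/Keck), Phys. Rev. Lett. {\bf 127}, 151301 (2021).
\bibitem{AUW} A.~Alho, C.~Uggla and J.~Wainwright, arXiv:2209.09684; arXiv:2311.16775.
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys. Lett. B {\bf 302}, 171 (1993).
\bibitem{MR} J.~Martin and C.~Ringeval, Phys. Rev. D {\bf 82}, 023511 (2010).
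\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, arXiv:gr-qc/9711068; A.~Nunes and J.~P.~Mimoso, arXiv:gr-qc/0008003.
\bibitem{FKL} G.~Felder, L.~Kofman and A.~Linde, Phys. Rev. D {\bf 59}, 123523 (1999).
\bibitem{Ford} L.~H.~Ford, Phys. Rev. D {\bf 35}, 2955 (1987).
\bibitem{Takahashi} F.~Takahashi, Phys. Lett. B {\bf 727}, 21 (2013).
\bibitem{LiteBIRD} E.~Allys {\it et al.} (LiteBIRD), arXiv:2202.02773.
\end{thebibliography}

\end{document}
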